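\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Ramsey's theorem for almost all order types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a permutation $\pi$ of $1,\ldots,k-1$, let $R_\pi(k;q)$ be the least $n$ such that every $q$-coloring of the pairs from $\{1,\ldots,n\}$ has a monochromatic clique $a_1<\cdots<a_k$ whose consecutive differences are ordered according to $\pi$. These numbers come from a question of V\"a\"an\"anen. Alon conjectured that they grow exponentially in $k$, and Conlon, Fox and Sudakov bounded them by $2^{k^{20q}}$.

We prove that $R_\pi(k;2)\le 2^{k(\log k)^{O(1)}}$ for almost every $\pi$. Thus, for two colors and a typical order type, the growth rate is $2^{k^{1+o(1)}}$, and Alon's prediction is correct up to a polylogarithmic factor in the exponent. The bound holds for every permutation satisfying an explicit balance condition. We also obtain a truly exponential bound, for every permutation and any fixed number of colors, when one prescribes only the position of the largest difference in each run of consecutive differences.
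\end{abstract}

\section{Introduction}

The number of vertices needed to force a monochromatic $K_k$ in a $2$-colored complete graph lies between $2^{k/2}$ and $4^k$, by the theorems of Erd\H{o}s \cite{E47} and of Erd\H{o}s and Szekeres \cite{ES35}. When the vertices are integers, one may also try to control where the clique sits on the line. It is then natural to ask how much this extra control costs. The main result of this paper is that, typically, the entire order of the gaps of the clique can be prescribed at very little cost.

\subsection{Cliques of a typical order type}

Write $[k]=\{1,\ldots,k\}$ and let $\pi$ be a permutation of $[k-1]$. A sequence of integers $a_1<\cdots<a_k$ has {\it type} $\pi$ if
$$a_{\pi(1)+1}-a_{\pi(1)}>a_{\pi(2)+1}-a_{\pi(2)}>\cdots>a_{\pi(k-1)+1}-a_{\pi(k-1)}.$$
Let $R_\pi(k;q)$ be the least $n$ such that every $q$-coloring of the edges of the complete graph on $[n]$ has a monochromatic clique of type $\pi$.

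The existence of these numbers was a question of V\"a\"an\"anen, arising in model theory \cite{NV}. It was proved by Alon (see \cite{NV}) and by Erd\H{o}s, Hajnal and Pach \cite{EHP}. Alon conjectured that $R_\pi(k;q)\le 2^{c_qk}$, and he and Spencer verified this for monotone $\pi$ (see \cite{Sh} and the survey \cite{CFSsurvey}). For general $\pi$, Shelah \cite{Sh} gave a double-exponential bound. Conlon, Fox and Sudakov \cite{CFS} reduced this to $2^{k^{20q}}$.

We show that for two colors and almost every permutation the correct power of $k$ in the exponent is $1$.

\begin{theorem}\label{typical}
There is a constant $C$ such that all but a $o(1)$ fraction of the permutations $\pi$ of $[k-1]$ satisfy
$$2^{k/2}\le R_\pi(k;2)\le 2^{Ck\log^{13}k}.$$
\end{theorem}

The lower bound is that of Erd\H{o}s. The upper bound follows from a deterministic statement. We call the space between $u$ and $u+1$ in $[k]$ a {\it gap} and say that it has {\it rank} $\pi^{-1}(u)$, so the gap of rank $1$ is to be the longest. Cutting $[k]$ at all gaps of rank less than $2^j$ divides it into intervals, which we call {\it $j$-blocks}. We say that $\pi$ is {\it $g$-balanced} if, whenever $1\le 2^j<k$, every $j$-block has at most $gk/2^j$ elements and is a union of at most $g$ of the $(j+1)$-blocks.

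\begin{theorem}\label{balanced}
There is a constant $C$ such that, for all integers $k\ge 2$ and $g\ge\log k$, every $g$-balanced permutation $\pi$ of $[k-1]$ satisfies
$$R_\pi(k;2)\le 2^{Ckg^6\log^7k}.$$
\end{theorem}

A random permutation is $O(\log k)$-balanced with high probability (Lemma \ref{random}), so Theorem \ref{balanced} implies Theorem \ref{typical}.

There is a simple reason why a nearly linear exponent is hard to reach. The common neighborhood of $k$ vertices may have density $2^{-k}$, and a set this sparse can avoid all distances at about $k$ consecutive dyadic scales. Which scales are lost depends on the vertices already chosen. An embedding which guards against every such loss must reserve about $k$ scales for each gap, and this already gives an exponent of order $k^2$. Our proof makes all of its large restrictions before the scales of the short gaps are chosen.

\subsection{Prescribing the longest gap in every run}

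Our second result applies to all permutations and any number of colors, but asks for less. Say that $a_1<\cdots<a_k$ has {\it weak type} $\pi$ if, in every run of consecutive gaps, the gap of least rank is strictly the longest. In particular, any two adjacent gaps compare as $\pi$ prescribes.

\begin{theorem}\label{weak}
Let $k,q\ge2$ and let $\pi$ be a permutation of $[k-1]$. If $\log n\ge 900q^2k\log q$, then every $q$-coloring of the edges of the complete graph on $[n]$ has a monochromatic clique of weak type $\pi$.
\end{theorem}

For fixed $q$ this is best possible up to the constant in the exponent. For monotone $\pi$, weak type and type coincide, so Theorem \ref{weak} extends the result of Alon and Spencer.

\medskip
{\bf Organization of the paper.} Section \ref{tools} contains two standard lemmas. In Section \ref{bal} we show that random permutations are balanced and that a balanced type can be realized using few scales. Theorem \ref{balanced} is proved in Section \ref{main} and Theorem \ref{weak} in Section \ref{runs}. In Section \ref{remarks} we discuss what our methods leave unsettled. We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. A single vertex counts as a clique in every color. Neither the constants nor the powers of $\log k$ have been optimized.

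\section{Two basic lemmas}\label{tools}

The first lemma is the greedy embedding argument of Erd\H{o}s and Hajnal \cite{EH} and of Graham, R\"odl and Ruci\'nski \cite{GRR}.

\begin{lemma}\label{greedy}
Let $0<p<1$ and $z>0$. Let $V_1,\ldots,V_s$ be disjoint sets of size at least $z$ in a red-blue colored complete graph, and suppose that no blue clique has a vertex in each of them. Then there are $u<v$ and sets $A\subset V_u$, $B\subset V_v$ with $|A|=|B|\ge p^sz/s$ and at most $p|A||B|$ blue edges between them.
\end{lemma}
\begin{proof}
We try to choose the vertices of a blue clique in order. At step $u$, for each $v\ge u$, let $C_v$ be the set of vertices of $V_v$ joined in blue to all the vertices chosen so far. We maintain $|C_v|\ge p^{u-1}z$ by choosing a vertex of $C_u$ with at least $p|C_v|$ blue neighbors in every $C_v$ with $v>u$. At some step $u$ this must be impossible. Then, for some $v>u$, at least $|C_u|/s$ vertices of $C_u$ have fewer than $p|C_v|$ blue neighbors in $C_v$. These vertices and $C_v$ form two sets of size at least $p^sz/s$ with blue density at most $p$. By averaging, the larger can be shrunk to the size of the smaller without increasing the density.
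\end{proof}

It will be convenient to take the vertex set to be $\{0,\ldots,n-1\}$ with $n=b^N$. For $0\le i\le N$, put $\ell_i=b^{N-i}$. A {\it box of level $i$} is an interval of vertices of the form $[x\ell_i,(x+1)\ell_i)$ with $x$ an integer. If $i<N$, it is the union of $b$ boxes of level $i+1$, its {\it children}. The {\it density} of a set $U$ in a box $I$ is $d_I(U)=|U\cap I|/|I|$.

The second lemma is a regularization device familiar from the work of Bourgain \cite{B}.

\begin{lemma}\label{regular}
Let $0\le e_0<e_1<\cdots<e_M\le N$ and let $U_0$ be a nonempty subset of a box of level $e_0$. There is $U\subset U_0$ with $|U|\ge(2\log 2n)^{-M}|U_0|$ such that, for each $t$, all boxes of level $e_t$ which meet $U$ contain the same number of its elements.
\end{lemma}
\begin{proof}
We treat $t=M,M-1,\ldots,1$ in turn. For each box of level $e_t$ meeting the current set, count its subboxes of level $e_{t+1}$ which meet the set (for $t=M$, count points of the set). These subboxes all contain equally many points. For some integer $a$, the boxes whose count lies in $[2^a,2^{a+1})$ hold at least a $1/\log 2n$ fraction of the set. Keep only these boxes, and in each keep exactly $2^a$ of the objects counted. This loses at most a further factor of $2$ and preserves the property at the levels already treated.
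\end{proof}

\section{Balanced permutations}\label{bal}

In this section and the next, $r=\lceil\log k\rceil$. The only $0$-block is $[k]$ and the $r$-blocks are singletons. A gap of rank $\rho$ has {\it generation} $t$ if $2^{t-1}\le\rho<2^t$. Thus the gaps of generation $t$ are those which cut the $(t-1)$-blocks into $t$-blocks.

\begin{lemma}\label{random}
A uniformly random permutation of $[k-1]$ is $6r$-balanced with probability at least $1-2r/k$.
\end{lemma}
\begin{proof}
Let $g=6r$. The conditions on the $0$-block always hold, so fix $1\le j<r$. The gaps of rank less than $2^j$ form a uniformly random set of $2^j-1\ge2^{j-1}$ gaps. If some $j$-block has more than $gk/2^j$ elements, this set misses a run of $\lfloor gk/2^j\rfloor\ge gk/2^{j+1}$ consecutive gaps. That has probability at most $ke^{-g/4}$.

Next, list the gaps of rank less than $2^{j+1}$ from left to right. Their ranks appear in a uniformly random order, and at most two thirds of them have generation $j+1$. If some $j$-block contains more than $g$ of the $(j+1)$-blocks, then $g$ consecutive entries of the list have generation $j+1$. That has probability at most $k(2/3)^g\le ke^{-g/4}$. Since $e^{-g/4}\le k^{-2}$, the lemma follows on summing over $j$.
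\end{proof}

From now on $b=2^{2r+1}\ge 2k^2$. A {\it scale sequence} is a sequence $L=(i_1,\ldots,i_r)$ of integers with $1\le i_1<\cdots<i_r\le N$. An {\it $L$-copy} of an interval $S\subset[k]$ is an increasing sequence $(a_u)_{u\in S}$ such that, whenever the gap between $u,u+1\in S$ has rank $\rho$ and generation $t$,
\begin{equation}\label{copy}
\big(2(k-\rho)-1\big)\ell_{i_t}<a_{u+1}-a_u<\big(2(k-\rho)+1\big)\ell_{i_t}.
\end{equation}
Since $2k\ell_{i_{t+1}}\le\ell_{i_t}$, the ranges in (\ref{copy}) are disjoint and decrease as $\rho$ increases. So the gaps of an $L$-copy are ordered as $\pi$ prescribes, and they all exceed $\ell_{i_r}$. It will be important that there are at most $N^r$ scale sequences.

The next lemma finds an $L$-copy of $[k]$ in any dense family of boxes, using only $O(gr)$ levels. The first half of the proof is a probabilistic form of the signature counting argument of Pach, Solymosi and Tardos \cite{PST}; see Fish and Skinner \cite{FiSk} for a version for trees of higher arity.

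\begin{lemma}\label{place}
Let $\pi$ be $g$-balanced and $D=16gr$. Let $I$ be a box of level $i\le N-D$ and let $\mathcal E$ consist of at least a quarter of its subboxes of level $i+D$. Then there are a scale sequence $L$ with all entries in $(i,i+D]$ and boxes $J_1,\ldots,J_k\in\mathcal E$ such that every element of $J_1\times\cdots\times J_k$ is an $L$-copy of $[k]$.
\end{lemma}
\begin{proof}
Let $\eta=1/(2g)$ and let $F$ contain each integer of $(i,i+D]$ independently with probability $\eta$. We declare certain subboxes of $I$ to be {\it full}, working upwards. A box of level $i+D$ is full if it belongs to $\mathcal E$. Consider a box of level $e<i+D$. If $e+1\in F$, it is full when more than $(1-\eta)b$ of its children are full. If $e+1\notin F$, it is full when at least one child is full.

We claim that each box is full with probability at least the proportion of it covered by $\mathcal E$. This is clear at level $i+D$. For a box of level $e<i+D$, condition on $F\cap(e+1,i+D]$, which determines the proportion $\phi$ of full children. The box is then full with probability $0$ if $\phi=0$, with probability $1-\eta$ if $0<\phi\le1-\eta$, and with probability $1$ otherwise. In each case the probability is at least $\phi$, and the claim follows by induction.

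Hence $I$ is full with probability at least $1/4$. As $|F|$ has mean $8r$ and variance at most $8r$, Chebyshev's inequality gives $\mathbb P(|F|<r)\le 8/(49r)<1/4$. Fix $F$ with $|F|\ge r$ for which $I$ is full, and let $L=(i_1,\ldots,i_r)$ list any $r$ elements of $F$ in increasing order.

Assign $I$ to the $0$-block. For $t=1,\ldots,r$ we assign a full box of level $i_t$ to each $t$-block, as follows. Inside the box assigned to a $(t-1)$-block $S$, pick a full box $J$ of level $i_t-1$. We give the at most $g$ $t$-blocks in $S$ children of $J$, from left to right, so that two consecutive blocks separated by a gap of rank $\rho$ receive children whose indices differ by exactly $2(k-\rho)$. These differences sum to less than $k^2\le b/2$, so there are more than $b/2$ possible positions for the first child. Fewer than $g\eta b=b/2$ of them lead to the use of a child which is not full. We may therefore take all the children to be full.

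Finally, let $J_u$ be a member of $\mathcal E$ inside the box assigned to $\{u\}$. If the gap between $u$ and $u+1$ has generation $t$, these two elements lie in consecutive $t$-blocks of the same $(t-1)$-block. So (\ref{copy}) holds for all $a_u\in J_u$ and $a_{u+1}\in J_{u+1}$.
\end{proof}

\section{Monochromatic cliques of balanced type}\label{main}

In this section we prove Theorem \ref{balanced}. Since $R_\pi(k;2)$ is finite, we may assume that $k$ exceeds a large absolute constant. Every permutation is $k$-balanced, so we may also assume that $r\le g\le k$. Set
$$h=gr,\qquad D=16h,\qquad p=2^{-30h},\qquad \Lambda=2000gkh^2,\qquad H=2^{21}gkh^5,\qquad N=rH.$$
Then $h\ge r^2$, and $n=b^N$ satisfies
\begin{equation}\label{size}
N\le\log n\le 2^{23}kg^6r^7\le k^8.
\end{equation}
Throughout the section we fix a red-blue coloring of the complete graph on $\{0,\ldots,n-1\}$ with no monochromatic clique of type $\pi$, aiming for a contradiction.

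Call a set $U$ {\it $j$-deficient in blue} if, for every scale sequence $L$, some $j$-block has no $L$-copy in $U$ which forms a blue clique. Define $j$-deficiency in red in the same way. Both properties pass to subsets. The whole vertex set is $0$-deficient in each color, while no nonempty set is $r$-deficient.

Here is an outline of the argument. We pass from a set which is $j$-deficient in blue to a subset which is $(j+1)$-deficient in red. Ignoring powers of $h$, blue deficiency lets us split any reasonably dense subset into pairs which are almost completely red, at a cost of $k/2^j$ in the logarithm of the density. We use such pairs for the roughly $2^{j+1}$ longest gaps. All the pairs are fixed in advance, and we take the common refinement of the resulting partitions. Its total cost is about $2^{j+1}\cdot k/2^j$, which does not depend on $j$.

Suppose that, for some $L$, the cells of this refinement hold many disjoint red $L$-copies of all the $(j+1)$-blocks. Then the almost red pairs allow us to join such copies into a red clique of type $\pi$. So there are few copies for each $L$. As there are also few choices of $L$, we can delete them all, and what remains of any cell is $(j+1)$-deficient in red.

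We begin by extracting a single pair.

\begin{lemma}\label{pair}
Let $0\le j<r$, $s=\lfloor gk/2^j\rfloor$ and $\gamma=p^s/(4s)$. Let $w$ be a positive integer and $e'=e+wD\le N$. Suppose that $V$ is a nonempty subset of a box $I$ of level $e$, that $V$ is $j$-deficient in blue, and that $d_J(V)<2^wd_I(V)$ for every box $J$ of level $e'$. Then there are nonempty sets $A,B\subset V$ such that
\begin{itemize}
\item $|A|=|B|$ and there are at most $p|A||B|$ blue edges between $A$ and $B$;
\item $\min B-\max A>\ell_{e'}$;
\item each $X\in\{A,B\}$ lies in a box $J_X$, with level in $(e,e']$, for which $|X|\ge\gamma|V\cap J_X|$.
\end{itemize}
\end{lemma}
\begin{proof}
Starting from $I$, move to a subbox $D$ levels further down whenever this at least doubles the density of $V$. By hypothesis we cannot make $w$ such moves. We therefore reach a box $I'$ of level $i\le e'-D$, in which $V$ has some density $\delta>0$, such that $V$ has density less than $2\delta$ in each subbox of level $i+D$. It follows that $V$ has density at least $\delta/2$ in at least a quarter of these subboxes. Apply Lemma \ref{place} to this family to obtain $L$ and $J_1,\ldots,J_k$.

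Some $j$-block $S$ has no blue $L$-copy in $V$. Hence no blue clique meets all the sets $V\cap J_u$ with $u\in S$. There are at most $s$ of these sets, and their sizes lie between $z=\delta\ell_{i+D}/2$ and $4z$. Lemma \ref{greedy} gives $A\subset V\cap J_u$ and $B\subset V\cap J_v$, with $u<v$, satisfying the first and third properties. The second holds because all gaps of an $L$-copy exceed $\ell_{i_r}\ge\ell_{e'}$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{step}
Let $0\le j<r$. Suppose that some box of level at most $jH$ has a subset of density at least $2^{-j\Lambda}$ which is $j$-deficient in one color. Then some box of level at most $(j+1)H$ has a subset of density at least $2^{-(j+1)\Lambda}$ which is $(j+1)$-deficient in the other color.
\end{lemma}
\begin{proof}
Let $U_0$ be the given subset and $e_0$ the level of the given box. By symmetry, suppose that $U_0$ is $j$-deficient in blue. Let $m=\min(2^{j+1},k)-1$, so that the $(j+1)$-blocks are obtained by cutting at the gaps of rank at most $m$. Take $s$ and $\gamma$ as in Lemma \ref{pair}, and note that $ms\le2gk$. Set
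$$T=24h,\qquad K=2^{31hs},\qquad\theta=K^{-hT},\qquad\beta=\frac{r\Lambda}{mT},\qquad w=\lfloor\beta+\log(1/\theta)\rfloor+1.$$
We will use the inequality
\begin{equation}\label{cost}
33hsmT\le1584gkh^2\le\Lambda.
\end{equation}

\medskip\noindent{\bf Choosing windows.}
Let $M=2mT$ and $e_t=e_0+twD$ for $0\le t\le M$. Since $w\le\beta+32h^2Ts$,
$$MwD\le 32h\left(r\Lambda+32h^2T^2ms\right)\le 32(2000+64\cdot24^2)gkh^5\le H.$$
So $e_M\le(j+1)H\le N$. Apply Lemma \ref{regular} to obtain $U\subset U_0$, and let $\delta_t$ be the density of $U$ in any box of level $e_t$ which meets it. Then $\delta_0\le\delta_1\le\cdots\le\delta_M\le1$. By (\ref{size}), we have $(2\log2n)^M\le2^{20rmT}\le2^{hsmT}$, so
\begin{equation}\label{dens}
\delta_0\ge2^{-j\Lambda-hsmT}\ge2^{-r\Lambda}.
\end{equation}
It follows that $\delta_t\le2^\beta\delta_{t-1}$ for at least $mT$ values of $t$. Choose $mT$ such values and call the corresponding ranges of levels $(e_{t-1},e_t]$ {\it windows}. Give the first $T$ windows to rank $1$, the next $T$ to rank $2$, and so on up to rank $m$.

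\medskip\noindent{\bf Pairing a set in a window.}
Given $V\subset U$ and a window $(e,e']$, we do the following in each box $I$ of level $e$ which meets $U$. Start with $V'=V\cap I$. While $|V'|\ge\theta|U\cap I|$, apply Lemma \ref{pair} to $V'$ and remove the resulting pair $(A,B)$ from $V'$. When $|V'|<\theta|U\cap I|$, {\it discard} what is left. The lemma does apply, since $V'$ is $j$-deficient in blue and every box $J$ of level $e'$ satisfies
$$d_J(V')\le d_J(U)\le2^\beta d_I(U)\le2^\beta\theta^{-1}d_I(V')<2^wd_I(V').$$
We call this process {\it pairing} $V$, and call the sets $A,B$ which it produces {\it sides}.

We claim that a box $J^*$ of level at least $e'$ meets at most $K$ sides. If it meets a side $X$, then $J^*\subset J_X$, which leaves at most $N$ possibilities for $J_X$. Each removal of a side $X$ with $J_X=J$ takes away at least a $\gamma$ fraction of the points remaining in $J$. For a given $J$, this happens at most $1+\gamma^{-1}\ln n$ times. The claim follows, since
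$$N(1+\gamma^{-1}\ln n)\le8k^{16}s\,2^{30hs}\le K.$$

\medskip\noindent{\bf The common refinement.}
We form a binary tree of subintervals of $[k]$, called {\it segments}. The root is $[k]$. If a segment contains a gap of rank at most $m$, we cut it at its gap of least rank to obtain its two children. The leaves are the $(j+1)$-blocks, each rank up to $m$ is used for exactly one cut, and the ranks increase along every path from the root. A segment cut at a gap of generation $t$ lies inside a $(t-1)$-block, which has fewer than $g$ gaps of generation $t$. Hence every segment has depth at most $gr=h$.

To each segment $S$ we attach a family $\mathcal P_S^0$ of disjoint subsets of $U$, starting with $\{U\}$ at the root. Suppose that $S$ is cut at the gap of rank $\rho$. For $t=1,\ldots,T$, pair every member of $\mathcal P_S^{t-1}$ in the $t$th window of rank $\rho$, and let $\mathcal P_S^t$ be the family of all resulting sides. Both children of $S$ receive $\mathcal P_S^T$ as their initial family.

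There are $mT$ rounds of pairing in all. Along any path of the tree there are at most $hT$, and their windows occur in increasing order. So, when a family is about to be paired in a window $(e,e']$, each box of level $e$ meets at most $K^{hT-1}$ of its members. That round therefore discards at most $K^{hT-1}\theta|U|=|U|/K$ points. Let $U^*$ be the set of points of $U$ which are not discarded in any round. Then
$$|U^*|\ge(1-mT/K)|U|\ge\tfrac34|U|,$$
and every family $\mathcal P_S^t$ covers $U^*$.

Partition $U^*$ into {\it cells}, putting two points in the same cell if they lie in the same box of level $e_M$ and in the same member of every family $\mathcal P_S^t$. Each round splits each existing class within such a box into at most $K$ classes. So a box of level $e_M$ contains at most $K^{mT}$ cells.

\medskip\noindent{\bf Bundles.}
For a scale sequence $L$, an {\it $L$-bundle} is a subset of a single cell which is a union of red $L$-copies, one for each $(j+1)$-block. The copies may overlap, and nothing is required of the edges between them. A bundle has at most $k$ points. For each $L$, fix a maximal family of disjoint $L$-bundles and let $G_L$ be its union. Put $\epsilon=2^{-10h}$. We will show that
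\begin{equation}\label{few}
|G_L|<\epsilon|U|\quad\mbox{for every }L.
\end{equation}

Let us first deduce the lemma from (\ref{few}). There are at most $N^r\le2^{8r^2}\le2^{8h}$ scale sequences. Hence $W=U^*\setminus\bigcup_LG_L$ has at least $|U|/2$ points, and so has density at least $\delta_0/2$ in some box $J$ of level $e_M$. By (\ref{cost}) and (\ref{dens}), some cell $Z\subset J$ satisfies
$$d_J(W\cap Z)\ge\frac{\delta_0}{2K^{mT}}\ge2^{-j\Lambda-33hsmT}\ge2^{-(j+1)\Lambda}.$$
By maximality, $W\cap Z$ contains no $L$-bundle for any $L$. As it lies in one cell, it is $(j+1)$-deficient in red, as required.

\medskip\noindent{\bf Joining bundles.}
It remains to prove (\ref{few}). Fix $L$. In what follows, a bundle means a member of the family fixed for $L$. We prove the following statement by induction from the leaves of the tree.

\smallskip
{\it Let $S$ be a segment of depth $i$, let $V\in\mathcal P_S^0$, and let $Y\subset V$ be a union of bundles with $|Y|\ge4^{-i}\epsilon|V|$. Then $Y$ contains an increasing sequence $(a_u)_{u\in S}$ forming a red clique, such that
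\begin{itemize}
\item[(i)] its restriction to each $(j+1)$-block in $S$ is an $L$-copy lying in one bundle;
\item[(ii)] each of its gaps of rank $\rho\le m$ has length strictly between $\ell_{e'}$ and $\ell_e$, for some window $(e,e']$ of rank $\rho$.
\end{itemize}}

If $S$ is a leaf, then $Y$ is nonempty and any of its bundles supplies the copy. Suppose instead that $S$ is cut at the gap of rank $\rho$ into a left child $S_1$ and a right child $S_2$. Let $y=4^{-i}\epsilon\ge2^{-12h}$. For a nonempty set $X$, write $\mu(X)=|Y\cap X|/|X|$.

We first find a pair with both sides rich in $Y$. The pairs produced from $V$ in the first window of rank $\rho$ cover $Y$, so one of them satisfies $\mu(A\cup B)\ge\mu(V)$. Since $|A|=|B|$, either both $\mu(A)$ and $\mu(B)$ are at least $\mu(V)/2$, or one of them exceeds $\frac32\mu(V)$. In the second case, replace $V$ by that side and repeat with the next window. As $(3/2)^Ty>1$, the second case cannot occur $T$ times. We thus obtain a pair $(A,B)$, produced in a window $(e,e']$ of rank $\rho$, with
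$$\mu(A),\mu(B)\ge y/2.$$
Each bundle lies in a cell, so the intersection of a union of bundles with a side is again a union of bundles. Note also that
\begin{equation}\label{clean}
k^2\sqrt p\le2^{2r-15h}\le y/4.
\end{equation}

At most $\sqrt p|A|$ vertices of $A$ have more than $\sqrt p|B|$ blue neighbors in $B$. Delete from $Y\cap A$ every bundle containing such a vertex. By (\ref{clean}), at least $y|A|/4$ points remain. They are covered by the members of $\mathcal P_S^T=\mathcal P_{S_1}^0$ contained in $A$, so they make up at least a $y/4$ fraction of one of these members. The induction hypothesis gives a red clique $(a_u)_{u\in S_1}$ among them.

At most $k\sqrt p|B|$ vertices of $B$ have a blue neighbor in this clique. Delete their bundles from $Y\cap B$. By (\ref{clean}), at least $y|B|/4$ points remain, and in the same way we find a red clique $(a_u)_{u\in S_2}$ among them. The union of the two cliques is red. The new gap is longer than $\ell_{e'}$ by Lemma \ref{pair}, and shorter than $\ell_e$ because $A\cup B$ lies in a box of level $e$. This completes the induction.

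If (\ref{few}) failed for $L$, we could apply the statement with $S=[k]$, $V=U$ and $Y=G_L$. By (ii) and the order of the windows, the gaps of rank at most $m$ in the resulting red clique would be correctly ordered and longer than $\ell_{e_M}$. By (i), each other gap would lie within a cell, and so be shorter than $\ell_{e_M}$. These gaps would all satisfy (\ref{copy}) for the same $L$, so they too would be correctly ordered. The clique would have type $\pi$, contrary to our assumption on the coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
The vertex set is the box of level $0$ and is $0$-deficient in blue. Applying Lemma \ref{step} for $j=0,\ldots,r-1$ gives a nonempty set which is $r$-deficient in some color. This is impossible, since the $r$-blocks are singletons. Hence $R_\pi(k;2)\le n$, and the theorem follows from (\ref{size}).
\end{proof}

\section{Monochromatic cliques of a given weak type}\label{runs}

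The proof of Theorem \ref{weak} uses dependent random choice, in the form of \cite[Lemma 2.1]{CFS}.

\begin{lemma}\label{drc}
Consider a bipartite graph of density at least $p>0$ between $A$ and $B$. If $m>0$ and the positive integers $s,t$ satisfy $\binom{|A|}{s}(m/|B|)^t\le p^t|A|/2$, then there is $U\subset A$ with $|U|\ge p^t|A|/2$ in which any $s$ vertices have at least $m$ common neighbors in $B$.
\end{lemma}

As in \cite{CFS}, we place the longest gap first, between two well separated sets, and embed the two sides in turn. To keep the total loss exponential, we always embed the smaller side first and choose the parameters of Lemma \ref{drc} according to the sizes of the sides. We measure a finite set $X$ of integers by
$$\omega(X)=\max_I\frac{|X\cap I|^2}{|I|},$$
where $I$ ranges over all nonempty intervals of integers.

\begin{lemma}\label{separate}
If $\omega(X)\ge30$, then there are nonempty $A,B\subset X$ such that $\min B-\max A$ exceeds the diameters of both $A$ and $B$, and any set $X'$ consisting of at least a $2^{-x}$ fraction of $A$, or of $B$, satisfies $\log\omega(X')\ge\log\omega(X)-2x-6$.
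\end{lemma}
\begin{proof}
Let $I$ attain the maximum, so that $|I|\ge30$. Let $A$ and $B$ be the parts of $X$ among the first and the last $\lfloor|I|/3\rfloor$ elements of $I$. Removing either of these ends from $I$ leaves an interval of size at most $0.7|I|$. By maximality, this interval holds at most $\sqrt{0.7}\,|X\cap I|$ points of $X$. Hence $|A|,|B|\ge|X\cap I|/8$. The separation is clear, and the bound on $\omega(X')$ follows by using the interval $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $N=\log n$ and $\psi(a)=30\sqrt{aN\log q}$. A {\it weak copy} of a nonempty interval $S\subset[k]$ is an increasing sequence indexed by $S$ in which the gap of least rank in every run is strictly the longest. We claim that, for any nonempty intervals $S_1,\ldots,S_q\subset[k]$, every $X\subset[n]$ with
$$\log\omega(X)\ge\sum_{c=1}^q\psi(|S_c|)$$
contains, for some $c$, a weak copy of $S_c$ forming a clique in color $c$. This implies the theorem, since $\log\omega([n])=N\ge q\psi(k)$.

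We use induction on $\sum_c|S_c|$. The claim is trivial if some $S_c$ is a singleton. Otherwise, take $A,B$ from Lemma \ref{separate} and a color $c$ of density at least $1/q$ between them. Let $a=|S_c|$, and cut $S_c$ at its gap of least rank into intervals $S'$ and $S''$ of sizes $s\le a/2$ and $a-s$. We assume that $S'$ is on the left; in the other case, exchange the roles of $A$ and $B$.

Put $\lambda=\sqrt{N\log q/a}$. Then $\lambda\ge\log q\ge1$ and $\psi(a)=30a\lambda$. We have
\begin{equation}\label{drop}
\psi(a)-\psi(s)\ge30(1-2^{-1/2})a\lambda\ge8a\lambda,\qquad\psi(a)-\psi(a-s)\ge15s\lambda,
\end{equation}
the second by concavity. Let $t=\lceil N/\lambda\rceil$, so that $t\log q\le2a\lambda$, and let $m=2^{-3s\lambda}|B|$. Since
$$n^s2^{-3s\lambda t}\le2^{-2s\lambda t}\le q^{-t}/2,$$
Lemma \ref{drc} gives $U\subset A$ with $|U|\ge2^{-2a\lambda-1}|A|$ in which any $s$ vertices have at least $m$ common neighbors of color $c$ in $B$.

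By Lemma \ref{separate}, $\log\omega(U)\ge\log\omega(X)-4a\lambda-8\ge\log\omega(X)-8a\lambda$. By (\ref{drop}), the induction hypothesis applies to $U$ with $S_c$ replaced by $S'$. We are done unless it gives a weak copy of $S'$ in color $c$. The common neighborhood $W$ of this copy in $B$, in color $c$, satisfies $\log\omega(W)\ge\log\omega(X)-12s\lambda$. By (\ref{drop}) again, the induction hypothesis applies to $W$ with $S_c$ replaced by $S''$. We are done unless it gives a weak copy of $S''$ in color $c$. But then the two copies together form a clique in color $c$, and the gap between them is longer than all the others. This is a weak copy of $S_c$.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{Unbalanced permutations}

Our results do not decide Alon's conjecture, which concerns the worst permutation, and they do not give a nearly linear exponent for every $\pi$. Balance is used in three places in the proof of Theorem \ref{balanced}. It allows each generation of gaps to be placed at a single scale, it keeps the tree of segments shallow, and it gives the bound $ms\le2gk$. The first two fail for permutations with long monotone runs. A natural test case is a permutation in which the gaps in odd positions decrease from left to right, while each gap in an even position is shorter than its two neighbors and is otherwise ranked arbitrarily.

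\subsection{More colors}

Lemma \ref{greedy} produces a pair which is sparse in blue, and we rely on such a pair being almost complete in red. This is why Theorems \ref{typical} and \ref{balanced} are confined to two colors. Dependent random choice works for any number of colors, as in Section \ref{runs}. However, the common neighborhoods it uses depend on the copies already embedded, so they cannot be fixed before the scales are chosen. It would be interesting to know whether $R_\pi(k;q)=2^{k^{1+o(1)}}$ for almost all $\pi$ when $q\ge3$, and whether the logarithmic factors in Theorem \ref{typical} can be removed.

\end{document}
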